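\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsthm,amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Pc}{\mathcal P}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\tr}[1]{{}^t\!#1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}

\begin{document}

\title[Complete intersections in an arbitrary variety]{On the Chow groups of complete intersections\\ in an arbitrary smooth projective variety}
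\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a smooth complex projective variety. Suppose that the variable homology of a very general complete intersection of very ample divisors in $M$ is non-zero and lies in step $c$ of the refined niveau filtration. We prove that $A_k(X)\to A_k(M)$ is an isomorphism for $k<c$ and for \emph{every} member $X$ of the family, whatever its singularities or its dimension. Laterveer, Nagel and Peters proved injectivity for smooth $X$, provided that $M$ has finite-dimensional motive and satisfies the Lefschetz standard conjecture. We assume nothing about $M$. We also prove a converse, an unconditional statement for varieties with positive dual defect, and a variant for arbitrary finite groups.
\end{abstract}

\keywords{Algebraic cycles, Chow groups, complete intersections, niveau filtration, decomposition of the diagonal}
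\subjclass{14C15, 14C25, 14C30}

\maketitle

\section{Introduction}

\subsection{Background}
Let $M$ be a smooth complex projective variety of dimension $d+r$, and let $i:X\hookrightarrow M$ be a smooth complete intersection of $r$ very ample divisors. By the Lefschetz theorems, the only homology of $X$ for which $M$ does not account is the \emph{variable homology}
\[
H_d^{\rm var}(X)=\ker\bigl(i_*:H_d(X)\to H_d(M)\bigr).
\]
If this Hodge structure has coniveau at least $c$, one expects $X$ and $M$ to have the same Chow groups in dimensions $k<c$. This instance of the generalized Bloch conjecture is open even for hypersurfaces in projective space, where the results of \cite{ELV,Ot,HI} rest on a supply of linear subspaces.

Voisin showed that the problem becomes tractable if the coniveau is explained by algebraic cycles on the very general member of the family. She treated varieties $M$ whose cycle class maps are injective, first under the Lefschetz standard conjecture \cite{V1}, and then unconditionally when the variable homology is parametrized by $c$-dimensional cycles \cite{V2}. Laterveer, Nagel and Peters expressed the latter condition by a refinement $\wh N^\bullet$ of Vial's niveau filtration $\wt N^\bullet$ \cite{Vi}, and enlarged the class of ambient varieties.

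\begin{thm}[{\cite[Theorem 5.6]{LNP}}]
Assume that $M$ satisfies the Lefschetz standard conjecture $B(M)$, that its motive $h(M)$ is finite-dimensional, and that $0\ne H_d^{\rm var}(X)\subset \wh N^cH_d(X)$. Then, for $k<c$ and for $k>d-c$, the map $i_*:A_k(X)\to A_k(M)$ is injective and $i^*:A^{\rm AJ}_{k+r}(M)\to A_k^{\rm AJ}(X)$ is surjective.
\end{thm}

The proof spreads the niveau hypothesis over the whole family. So, as in \cite{V2}, it is a hypothesis on the very general member, and we always state it in that way. The two assumptions on $M$ are conjectured to hold for all varieties but are known for few. They are also the assumptions under which Peters constructs a variable motive \cite{Pe}.

\subsection{Set up and results}
We remove both assumptions on $M$ and strengthen the conclusion. Let $L_1,\dots,L_r$ be very ample line bundles on $M$. For $s\in\bigoplus H^0(M,L_j)$ let $X_s$ be the zero scheme of $s$. It may be singular, non-reduced, or of dimension larger than $d$.

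\begin{thm}[see Theorem~\ref{main}]
Let $M$ be any smooth complex projective variety. Suppose that $0\neq H_d^{\rm var}(X_s)\subset\wh N^cH_d(X_s)$ for very general $s$.
\begin{enumerate}
\item For every $s$, the map $i_*:A_k(X_s)\to A_k(M)$ is an isomorphism for $k<c$.
\item If $X_s$ is smooth of dimension $d$, then $h(X_s)$ is a direct summand of $h(M)\oplus h(T)(c)$, with $T$ smooth and projective of dimension $d-2c$.
\item For such $s$, the map $i^*:A^j(M)\to A^j(X_s)$ is an isomorphism for $j<c$, and $i^*:A^j_{\rm AJ}(M)\to A^j_{\rm AJ}(X_s)$ is an isomorphism for $j\le c+1$.
\end{enumerate}
\end{thm}

All three ranges are sharp (Section~\ref{sec:sharp}). We prove the theorem for sections of an ample vector bundle, and under a weaker hypothesis which is also necessary. For the largest value of $c$ that Hodge theory allows, this hypothesis has a simple form.

\begin{thm}[see Theorem~\ref{converse}]
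Suppose that the variable homology is non-zero, of Hodge coniveau exactly $c\ge1$. The following are equivalent:
\begin{itemize}
\item $H_d^{\rm var}(X_s)\subset\wt N^cH_d(X_s)$ for very general $s$;
\item $A_k(X_s)\to A_k(M)$ is an isomorphism for $k<c$ and very general $s$;
\item $A_k(X_s)\to A_k(M)$ is an isomorphism for $k<c$ and all $s$.
\end{itemize}
\end{thm}

We add three complements.
\begin{itemize}
\item If $M\subset\PP^N$ has positive dual defect, then (1)--(3) hold unconditionally for its hyperplane sections, with some $c>d/2$. Consequently, for even $d$ the assumption $H_d^{\rm var}\neq0$ can also be dropped from the theorem of \cite{LNP} (Section~\ref{sec:novar}).
\item The equivariant statement \cite[Theorem 6.5]{LNP} extends to any isotypic component that occurs in the variable homology, for any finite group (Section~\ref{sec:groups}).
\item In projective space, the expected triviality of Chow groups for smooth complete intersections implies it for all schemes defined by equations of the same degrees (Section~\ref{sec:proj}).
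\end{itemize}

Two ingredients of the proof are Voisin's: the spreading of cycles, and the fact that a self-correspondence defined over the whole family is a multiple of the diagonal plus a class coming from $M\times M$ \cite[proof of Proposition 1.6]{V2}. We use them differently in two respects. First, we never decompose the diagonal in homology, and we need no projector onto the variable part. We spread out one correspondence with small support, and detect the coefficient of the diagonal in it by a trace. This makes $B(M)$ and nilpotence unnecessary. Secondly, we keep the resulting identity over the entire vector space of sections. The total space of the family is smooth, so the identity acts on the Chow groups of every fibre. This gives injectivity for all $s$. Surjectivity comes from the fibre over $s=0$, which is $M$ itself.

Two questions remain open. One would like to replace $\wh N^c$ by the geometric coniveau filtration $N^c$. We achieve this only if $d-2c\le1$, or if a resolution of the supporting subvariety satisfies the Lefschetz standard conjecture. Also, for odd $d$ we do not remove the assumption $H^{\rm var}_d\ne0$ in general.

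\begin{notation*}
We work over $\C$. Homology and the Chow groups $A_k$, $A^j$ have rational coefficients, and $\CH_k$ denotes integral Chow groups. The index AJ marks the kernel of the Abel--Jacobi map. Motives are covariant, with $A_k(h(T)(c))=A_{k-c}(T)$. Auxiliary smooth projective varieties are equidimensional, but may be disconnected or empty. Throughout, $c\geq 1$.
\end{notation*}

\section{Preliminaries}

\subsection{Correspondences}
For $X,Y$ smooth and projective put $\Corr_p(X,Y)=A_{\dim X+p}(X\times Y)$. Its elements map $A_k(X)$ to $A_{k+p}(Y)$. For a morphism $f$, we write $f_*$ and $f^*$ also for its graph and the transposed graph. Let $d=\dim X$.

\begin{definition}
A correspondence $\Gamma\in\Corr_0(X,X)$ is \emph{$c$-small} if it is supported on $Y\times X$ for some closed $Y\subset X$ of codimension at least $c$. It \emph{factors with shift $c$} if $\Gamma=\alpha\circ\beta$, where $\beta\in\Corr_{-c}(X,T)$, $\alpha\in\Corr_c(T,X)$, and $T$ is smooth projective of dimension $d-2c$.
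\end{definition}

Enlarging and resolving $Y$, we see that $\Gamma$ is $c$-small if and only if
\begin{equation}\label{smallform}
\Gamma=\Theta\circ f^*,\qquad f:\wt Y\to X,\quad \Theta\in\Corr_c(\wt Y,X),
\end{equation}
with $\wt Y$ smooth projective of dimension $d-c$. Such a $\Gamma$ kills $A_k(X)$ for $k<c$. A correspondence that factors with shift $c$ is $c$-small, because the cycle $\beta$ has dimension $d-c$.

The first two parts of the next lemma are forms of the argument of Bloch and Srinivas \cite{BS}, as iterated in \cite{Pa,La}.

\begin{lemma}\label{BS}
Let $\Gamma\in\Corr_0(X,X)$ and $\alpha\in\Corr_p(N,X)$.
\begin{enumerate}
\item If $\Gamma$ kills $A_k(X)$ for all $k<c$, then $\Gamma^{\circ c}$ is $c$-small.
\item If $\alpha_*:A_{k-p}(N)\to A_k(X)$ is onto for all $k<c$, then $\Delta_X-\alpha\circ\beta$ is $c$-small for some $\beta\in\Corr_{-p}(X,N)$.
\item If $\Gamma$ is $c$-small, then $\Gamma\circ\tr\Gamma$ factors with shift $c$.
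\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta\circ f^*$ be $k$-small, written as in \eqref{smallform}. If $\Theta_*y=0$ in $A_k(X)$ for very general $y$ in each component of $\wt Y$, then $\Theta$ is supported over a divisor of $\wt Y$ by \cite{BS}. So $\Theta\circ f^*$ is $(k+1)$-small. We use this inductively for $k=0,\dots,c-1$.

(1) If $\Gamma^{\circ k}=\Theta\circ f^*$ is $k$-small, apply the observation to $\Gamma\circ\Theta$.

(2) Suppose that $\Delta_X-\alpha\circ\beta_k=\Theta\circ f^*$ is $k$-small. Each $\Theta_*y$ has a preimage under $\alpha_*$. By countability of the components of the Hilbert schemes, preimages can be chosen in a family over a generically finite cover of $\wt Y$. Averaging over the cover gives $\Theta'\in\Corr_{k-p}(\wt Y,N)$ with $(\Theta-\alpha\circ\Theta')_*y=0$ for very general $y$. Take $\beta_{k+1}=\beta_k+\Theta'\circ f^*$.

(3) We have $\Gamma\circ\tr\Gamma=\Theta\circ(f^*\circ f_*)\circ\tr\Theta$, and $f^*\circ f_*$ is a cycle of dimension $d-2c$ on $\wt Y\times\wt Y$. Resolving its components, write it as $\sum m_\nu\, q_{\nu*}\circ p_\nu^*$, with $p_\nu,q_\nu:T_\nu\to\wt Y$ and $\dim T_\nu=d-2c$. Take $T=\coprod T_\nu$, $\beta=\sum p_\nu^*\circ\tr\Theta$ and $\alpha=\sum m_\nu\,\Theta\circ q_{\nu*}$.
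\end{proof}

\subsection{Coniveau and niveau filtrations}
We only need the middle degree. The space $N^cH_d(X)$ consists of the classes supported on a closed subset of codimension $c$. The space $\wt N^cH_d(X)$ of \cite{Vi} is spanned by the images of the maps
\[
\alpha_*:H_{d-2c}(T)\to H_d(X),\qquad \alpha\in\Corr_c(T,X),
\]
with $T$ smooth projective of dimension $d-2c$. For $\wh N^cH_d(X)$ one allows only those $\alpha$ that have an algebraic adjoint \cite[Section 3.2]{LNP}. This means that some $\beta\in\Corr_{-c}(X,T)$ satisfies
\begin{equation}\label{adjoint}
Q_X(\alpha_*a,v)=Q_T(a,\beta_*v)
\end{equation}
for all $a$ and $v$, where $Q_X$ and $Q_T$ are the polarizations of these Hodge structures defined by ample classes and the Lefschetz decomposition. One has $\wh N^c\subset\wt N^c\subset N^c$.

\subsection{Variable homology and traces}
Let $M$ be smooth, projective and connected, of dimension $n=d+r$ with $d,r\ge1$. Let $i:X\hookrightarrow M$ be the zero locus of a transversal section of an ample vector bundle of rank $r$. We polarize $X$ by an ample class $h$ of $M$, and put
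\[
V=H_d^{\rm var}(X)=\ker\bigl(H_d(X)\to H_d(M)\bigr).
\]
We index its Hodge decomposition $V_\C=\bigoplus_{p+q=d}V^{p,q}$ by identifying $H_d(X)$ with $H^d(X)$.

By Sommese's Lefschetz theorem \cite[Theorem 7.1.1]{Laz}, $i_*$ is injective on $H_{d-2}(X)$. Hence $h\cap V=0$, that is, $V$ is primitive. It follows that the intersection form $\langle\,,\rangle$ is non-degenerate on $V$, and that $Q_X(-,v)=\pm\langle-,v\rangle$ for $v\in V$. Let $\pi_V:H_d(X)\to V$ be the orthogonal projection. It is a morphism of Hodge structures and it kills the image of $i^*$. We do not need it to be algebraic.

For $\Gamma\in\Corr_0(X,X)$ put
\[
\tau^{p,q}(\Gamma)=\operatorname{Tr}\bigl(\pi_V\circ\Gamma_*:V^{p,q}\to V^{p,q}\bigr).
\]
Call $\Gamma$ \emph{ambient} if $\Gamma=\gamma|_{X\times X}=i^*\circ\gamma\circ i_*$ for some $\gamma\in\Corr_r(M,M)$. Ambient correspondences vanish on $V$, and they are stable under composition and transposition.

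\begin{definition}
We say that $X$ satisfies $(\mathrm T_c)$ if $\tau^{p,q}(\Gamma)\neq0$ for some $c$-small $\Gamma$ and some $(p,q)$.
\end{definition}

\begin{proposition}\label{criteria}
Suppose that $V\ne0$. Each of the following conditions implies $(\mathrm T_c)$.
\begin{enumerate}
\item[(a)] $V\subset\wh N^cH_d(X)$.
\item[(b)] $V\subset\wt N^cH_d(X)$ and $V^{d-c,c}\neq0$.
\item[(c)] $V$ is supported on a closed subset $Y$ of pure codimension $c$, and either $d-2c\le1$ or $B(\wt Y)$ holds for a resolution $\wt Y$ of $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose $\alpha,\beta$ as in \eqref{adjoint} such that the image of $\alpha_*$ is not orthogonal to $V$. Then $\beta_*$ is non-zero on some $V^{p,q}$. For $v\in V^{p,q}$ we have
\[
Q_X(\alpha_*\beta_*v,\bar v)=Q_T(\beta_*v,\overline{\beta_*v}).
\]
Let $(v_\nu)$ be an orthonormal basis of $V^{p,q}$ for the Hodge metric. By the Hodge--Riemann relations,
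\[
\tau^{p,q}(\alpha\circ\beta)=\pm\sum_\nu\|\beta_*v_\nu\|^2\ne0 ,
\]
and $\alpha\circ\beta$ is $c$-small. Note that \eqref{adjoint} was used only for $v\in V$.

(b) The idea is that of \cite[Remark 0.5]{V2}. Choose $\alpha$ whose image is not orthogonal to $V^{d-c,c}$, and put $\beta=\tr\alpha$. Then $\beta_*$ maps $V^{d-c,c}$ non-trivially to $H^{d-2c,0}(T)$. On this space the intersection form of $T$ gives a definite Hermitian form. So the computation in (a) applies to the intersection forms, and gives $\tau^{d-c,c}(\alpha\circ\beta)\ne0$.

(c) Let $f:\wt Y\to X$ be the natural map. By mixed Hodge theory, $V\subset f_*H^{d-2c}(\wt Y)$. The polarization of $H^{d-2c}(\wt Y)$ has the form $\langle a,\lambda b\rangle$. Here $\lambda:H^{d-2c}(\wt Y)\to H^d(\wt Y)$ is the hard Lefschetz isomorphism, modified by signs on the Lefschetz summands. The map $\lambda^{-1}$ is induced by a correspondence if $B(\wt Y)$ holds, and always if $d-2c\le 1$ \cite{Kl}. Then $\alpha=f_*$ and $\beta=\pm\lambda^{-1}\circ f^*$ satisfy \eqref{adjoint} for $v\in V$, with $\wt Y$ in place of $T$. Moreover $\alpha\circ\beta$ has the form \eqref{smallform}. We conclude as in (a).
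\end{proof}

\section{Relative correspondences}\label{sec:rel}

\subsection{The family of all zero schemes}\label{sec:setup}
Let $E$ be an ample vector bundle of rank $r$ on $M$, and let $W\subset H^0(M,E)$ be a subspace of dimension $w$ that generates $E$. Write $\PP(-)$ for spaces of lines. The morphism
\[
\phi:\PP(E^*)\to\PP(W^*)
\]
is finite. \emph{Until Section~\ref{sec:groups} we assume that $\phi$ is birational onto its image.} If $E$ is a sum of very ample line bundles and $W=H^0(M,E)$, then $\phi$ is an embedding.

We regard $W$ as an affine space, and put
\[
\XX=\{(s,x)\in W\times M\mid s(x)=0\},\qquad \Pc=\XX\times_W\XX .
\]
The variety $\XX$ is a vector bundle over $M$, so it is smooth of dimension $w+d$. Its fibre over $s\in W$ is the zero scheme $i:X_s\hookrightarrow M$; in particular $X_0=M$. Let $B\subset W$ be the dense open set of transversal sections. Every $s\in W$ has a localized top Chern class \cite[Section 14.1]{Fu}
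\[
s^!:A_{k+r}(M)\to A_k(X_s),\qquad i_*s^!z=c_r(E)\cap z .
\]
For $s\in B$ it equals $i^*$.

A \emph{relative correspondence} is an element of $A_{w+d}(\Pc)$. We use three kinds.
\begin{itemize}
\item The relative diagonal $\Delta_\XX$.
\item The \emph{$c$-small} ones. These are the combinations of subvarieties whose first projection has codimension at least $c$ in $\XX$.
\item The \emph{ambient} ones. The scheme $\Pc\subset\XX\times M$ is the zero scheme of the section $\sigma(s,x,y)=s(y)$ of the pull-back of $E$ from the second factor. For $\gamma\in\Corr_r(M,M)=A^d(M\times M)$ put
\[
\gamma_\XX=\sigma^!\bigl(\gamma\cap[\XX\times M]\bigr).
\]
For $s\in B$, this class restricts to $i^*\circ\gamma\circ i_*$ on $X_s\times X_s$.
\end{itemize}

The next lemma extends Voisin's computation in \cite[Proposition 1.6]{V2} from $B$ to all of $W$. We use a stratification, as in \cite{FLV}, in place of her blow-up.

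\begin{lemma}\label{generators}
Every relative correspondence has the form $a\Delta_\XX+\gamma_\XX$. The same holds with integral coefficients.
\end{lemma}

\begin{proof}
For $t\ge0$, let $S_t\subset M\times M$ be the locus of pairs $x\ne y$ at which $W\to E_x\oplus E_y$ has corank $t$. Over the open set $S_0$ the section $\sigma$ is transversal, $\Pc$ is a vector bundle, and $\gamma_\XX$ is the flat pull-back of $\gamma$. By homotopy invariance and localization, every class is the sum of some $\gamma_\XX$ and a class supported over the complement of $S_0$. The part of $\Pc$ over the diagonal of $M$ is $\Delta_\XX$. So it suffices to show that the part over $S_t$ has dimension less than $w+d$ for $t\ge1$.

Let $R$ be the set of pairs of distinct points of $\PP(E^*)$ with the same image under $\phi$. Since $\phi$ is finite and birational onto its image, $\dim R\le n+r-2$. For $(x,y)\in S_t$, the subspaces $E_x^*$ and $E_y^*$ of $W^*$ meet in dimension $t$, so the fibre of $R$ over $(x,y)$ is $\PP^{t-1}$. Hence $\dim S_t\le n+r-1-t$. The fibres of $\Pc$ over $S_t$ have dimension $w-2r+t$, and the sum of these two numbers is $w+d-1$.
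\end{proof}

\subsection{The action on an arbitrary fibre}
Relative correspondences between smooth total spaces make sense without smoothness or flatness over the base; compare \cite{CH}. We only need their action on the fibres.

Fix $s\in W$ and $z\in A_k(X_s)$. As $\XX$ is smooth, for every morphism $f:P\to\XX$ and every $\xi\in A_m(P)$ there is a refined product
\[
\xi\cdot_f z\in A_{m+k-w-d}\bigl(f^{-1}X_s\bigr).
\]
It is associative, and it commutes with proper push-forward and with Gysin maps in the variable $\xi$ \cite[Section 8.1, Theorems 6.2 and 6.4]{Fu}. For the first projection $p_1:\Pc\to\XX$ we have $p_1^{-1}X_s=X_s\times X_s$. So a relative correspondence $\Z$ acts on $A_k(X_s)$ by
\[
\Z_*z=p_{2*}(\Z\cdot_{p_1}z).
\]
The class $\Delta_\XX$ acts as the identity.

\begin{lemma}\label{action}
Let $s\in W$ be arbitrary, and let $z\in A_k(X_s)$.
\begin{enumerate}
\item $(\gamma_\XX)_*z=s^!\gamma_*i_*z$.
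\item If $\Z$ is $c$-small and $k<c$, then $\Z_*z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operations $\sigma^!$ and $\gamma\cap-$ commute with the product by $z$, and $[\XX\times M]\cdot z=z\times[M]$. Therefore
\[
\gamma_\XX\cdot_{p_1}z=\sigma^!\bigl(\gamma\cap(z\times[M])\bigr).
\]
On $X_s\times M$ the section $\sigma$ is the pull-back of $s$ under the proper projection $q:X_s\times M\to M$. So the push-forward of the right-hand side is $s^!q_*(\gamma\cap(z\times[M]))$. By the projection formula this is $s^!\gamma_*i_*z$.

(2) We may assume that $\Z$ is a subvariety. Let $f:\wt\YY\to\XX$ be a resolution of $p_1(\Z)$. Choose a proper birational morphism $\Z'\to\Z$ on which $p_1$ lifts to $g:\Z'\to\wt\YY$. Then $\Z\cdot_{p_1}z$ is the push-forward of
\[
[\Z']\cdot_{fg}z=[\Z']\cdot_g\bigl([\wt\YY]\cdot_fz\bigr).
\]
The class $[\wt\YY]\cdot_fz$ has dimension at most $k-c<0$, so it is zero.
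\end{proof}

Note that (2) holds even when $p_1(\Z)$ contains the whole fibre $X_s$.

\subsection{Spreading out}
The following is Voisin's spreading argument \cite{V1,V2}. The only information we keep track of is a trace.

\begin{lemma}\label{spread}
Suppose that $X_s$ satisfies $(\mathrm T_c)$ for very general $s\in B$. Then there are a $c$-small relative correspondence $\Z$ and a pair $(p,q)$ such that $\tau^{p,q}(\Z|_{X_s\times X_s})\neq0$ for general $s\in B$.
\end{lemma}

\begin{proof}
Consider triples $(s,Y,\Gamma)$, where $s\in B$, the subscheme $Y\subset X_s$ has codimension at least $c$, and $\Gamma$ is a $d$-cycle on $Y\times X_s$. By the theory of relative Hilbert schemes, these triples form countably many families over smooth connected varieties $B'\to B$, with $Y$ and the components of $\Gamma$ flat over $B'$. A very general $s$ lies only in the image of those $B'$ that dominate $B$. So some dominant family has a member with $\tau^{p,q}(\Gamma)=\tau\ne0$.

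The endomorphism $\pi_V\circ\Gamma_*$ of $V$ is locally constant on $B'$. Its trace on $V^{p,q}$ is continuous, and is a sum of some of its eigenvalues. So this trace equals $\tau$ on all of $B'$. Replace $B'$ by a subvariety that is finite and \'etale, of degree $m$ say, over a dense open subset of $B$. Push the universal cycle forward to $\Pc$, and let $\Z$ be its closure. Then $\Z$ is $c$-small, and the trace on a general fibre is $m\tau$.
\end{proof}

\section{The main results}

We keep the setting of Section~\ref{sec:setup}. No further assumption is made on $M$.

\begin{theorem}\label{main}
Suppose that $X_s$ satisfies $(\mathrm T_c)$ for very general $s$; for instance, that $0\ne H_d^{\rm var}(X_s)\subset\wh N^cH_d(X_s)$. Then there exist $\gamma,\gamma'\in\Corr_r(M,M)$ with the following properties.
\begin{enumerate}
\item For every $s\in W$ and every $k<c$, the map $i_*:A_k(X_s)\to A_k(M)$ is an isomorphism, with inverse $s^!\circ\gamma_*$.
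\item For every $s\in B$ there is a decomposition
\begin{equation}\label{fibredec}
\Delta_{X_s}=i^*\circ\gamma'\circ i_*+\alpha\circ\beta\quad\text{in }A_d(X_s\times X_s),
\end{equation}
where $\alpha\circ\beta$ factors with shift $c$ through some $T$ of dimension $d-2c$. In particular, $h(X_s)$ is a direct summand of $h(M)\oplus h(T)(c)$.
\item For every $s\in B$, the maps
\[
i^*:A^j(M)\to A^j(X_s)\quad(j<c),\qquad i^*:A^j_{\rm AJ}(M)\to A^j_{\rm AJ}(X_s)\quad(j\le c+1)
\]
are isomorphisms, and $i_*$ is injective on their targets.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1. A decomposition of the relative diagonal.}
Take $\Z$ as in Lemma~\ref{spread}. By Lemma~\ref{generators}, it is the sum of $a\Delta_\XX$ and an ambient class. Restrict to a general fibre. Ambient correspondences vanish on $V$, so
\[
0\ne\tau^{p,q}(\Z|_{X_s\times X_s})=a\dim V^{p,q}.
\]
Thus $a\ne0$. Dividing by $a$ and renaming, we obtain
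\begin{equation}\label{reldec}
\Delta_\XX=\gamma_\XX+\Z\quad\text{in }A_{w+d}(\Pc),\qquad\text{with $\Z$ $c$-small.}
\end{equation}
The remaining steps use only this identity.

\emph{Step 2. Arbitrary fibres.}
Let $k<c$. By Lemma~\ref{action} and \eqref{reldec},
\begin{equation}\label{left}
z=s^!\gamma_*i_*z\qquad\text{for all }s\in W,\ z\in A_k(X_s).
\end{equation}
For $s=0$ this reads
\begin{equation}\label{right}
z=c_r(E)\cap\gamma_*z\qquad\text{for all }z\in A_k(M).
\end{equation}
For any $s$, the right-hand side of \eqref{right} equals $i_*s^!\gamma_*z$. So $s^!\circ\gamma_*$ is a two-sided inverse of $i_*$. This proves (1).

\emph{Step 3. Smooth fibres.}
Let $s\in B$ and $X=X_s$. By \eqref{left}, the correspondence $\Gamma=\Delta_X-i^*\circ\gamma\circ i_*$ kills $A_k(X)$ for $k<c$. By Lemma~\ref{BS}(1) and (3), $\Gamma^{\circ c}\circ\tr(\Gamma^{\circ c})$ factors with shift $c$. When expanded, this product has the form $\Delta_X-i^*\circ\gamma'\circ i_*$. The class $\gamma'$ does not depend on $s$, because
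\[
\ell:=i_*\circ i^*=\Delta_{M*}\bigl(c_r(E)\bigr)
\]
does not. This gives \eqref{fibredec}, which says that $(i_*,\beta):h(X)\to h(M)\oplus h(T)(c)$ has a left inverse. This proves (2).

\emph{Step 4. Cycles of small codimension.}
The action of $\alpha\circ\beta$ on $A^j(X)$ factors through $A^{j-c}(T)$. This group is zero for $j<c$, and its subgroup $A^{j-c}_{\rm AJ}(T)$ is zero for $j\le c+1$. Correspondences preserve Abel--Jacobi kernels. So \eqref{fibredec} gives $z=i^*\gamma'_*i_*z$ for $z$ in either target in (3). Hence $i^*$ is onto and $i_*$ is injective there.

It remains to prove that $i^*$ is injective. By \eqref{right} and Lemma~\ref{BS}(1), the correspondence $(\Delta_M-\ell\circ\gamma)^{\circ c}$ is $c$-small. Write it as in \eqref{smallform} and transpose:
\[
(\Delta_M-\tr\gamma\circ\ell)^{\circ c}=f_*\circ\tr\Theta,\qquad f:\wt Y\to M,\quad\dim\wt Y=n-c.
\]
If $z\in A^j(M)$ and $i^*z=0$, then $\ell_*z=0$, so $z=f_*(\tr\Theta)_*z$. But $(\tr\Theta)_*z$ lies in $A^{j-c}(\wt Y)$, and it is Abel--Jacobi trivial if $z$ is. So it vanishes in both cases of (3).
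\end{proof}

\begin{remark}
Parts (1) and (3) contain the theorem of \cite{LNP} quoted in the introduction. For $k<c$, note that $i_*$ and its inverse are correspondences, so they respect Abel--Jacobi kernels. That theorem has a supplement, which deduces the vanishing of $A_k^{\rm AJ}(X)$ or $A_k^{\rm hom}(X)$ from conditions on $H_*(M)$. By (1) and (3), such a vanishing is a statement about the Chow groups of $M$ alone. It is only there that assumptions on $M$ have a role.
\end{remark}

\begin{remark}
Some multiple of \eqref{reldec} holds integrally, and Lemma~\ref{action} is valid with integral coefficients. So a single positive integer kills the kernel and the cokernel of $\CH_k(X_s)\to\CH_k(M)$ for all $s\in W$ and $k<c$.
\end{remark}

Our second result shows that the hypothesis $(\mathrm T_c)$ cannot be weakened.

\begin{theorem}\label{converse}
Suppose that $V=H_d^{\rm var}(X_s)$ is non-zero for $s\in B$. The following are equivalent.
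\begin{enumerate}
\item[(i)] $X_s$ satisfies $(\mathrm T_c)$ for very general $s$.
\item[(ii)] For every $s\in W$, the map $i_*:A_k(X_s)\to A_k(M)$ is bijective for all $k<c$.
\item[(iii)] For very general $s$, the map $i_*:A_k(X_s)\to A_k(M)$ is bijective for all $k<c$.
\item[(iv)] For very general $s$, the map $i^*:A_{k+r}(M)\to A_k(X_s)$ is onto for all $k<c$.
\end{enumerate}
They imply that $V\subset\wt N^cH_d(X_s)$ for every $s\in B$. If $V^{d-c,c}\ne0$, they are equivalent to this inclusion for very general $s$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}(1), condition (i) implies the other three, and clearly (ii) implies (iii). Let $X$ be a very general fibre.

Assume (iv). By Lemma~\ref{BS}(2), some $\Gamma=\Delta_X-i^*\circ\beta$ is $c$-small. Since $\pi_V\circ i^*=0$, the map $\pi_V\circ\Gamma_*$ is the identity on $V$. This gives (i).

Assume (iii). Apply Lemma~\ref{BS}(2) to $i_*\in\Corr_0(X,M)$. We get $\beta\in\Corr_0(M,X)$ such that $i_*\beta_*$ is the identity on $A_k(M)$ for $k<c$. As $i_*$ is injective, $\Gamma=\Delta_X-\beta\circ i_*$ kills $A_k(X)$ for $k<c$. So $\Gamma^{\circ c}$ is $c$-small by Lemma~\ref{BS}(1). It is the identity on $V$, which gives (i).

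Finally, \eqref{fibredec} shows that $v=\alpha_*\beta_*v$ for $v\in V$, so $V\subset\wt N^cH_d(X_s)$. The last assertion follows from Proposition~\ref{criteria}(b).
\end{proof}

We can also remove $B(M)$ from the finite-dimensionality statement of \cite[Corollary 5.7]{LNP}.

\begin{corollary}\label{findim}
Let $d\geq 2$, and suppose that $0\ne H_d^{\rm var}(X_s)\subset N^{\lfloor d/2\rfloor}H_d(X_s)$ for very general $s$. If $h(M)$ is finite-dimensional, then so is $h(X_s)$ for every $s\in B$.
\end{corollary}

\begin{proof}
By Proposition~\ref{criteria}(c), Theorem~\ref{main}(2) applies with $\dim T\le1$. Motives of curves are finite-dimensional, and this property passes to direct sums and direct summands \cite{Ki}.
\end{proof}

\section{Complete intersections without variable homology}\label{sec:novar}

If $V=0$, no trace on a smooth fibre can detect the coefficient $a$ of Lemma~\ref{generators}. For varieties with positive dual defect we detect it instead at a singular point of $\Pc$.

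\begin{theorem}\label{defective}
Let $M\subset\PP(W^*)$ be smooth, non-degenerate and non-linear, of dimension $n$, and let $E=\OO_M(1)$. Suppose that the dual variety of $M$ has codimension $1+\delta$ with $\delta>0$. Then the conclusions of Theorem~\ref{main} hold with $c=(n+\delta)/2$. In particular, the diagonal of every smooth hyperplane section of $M$ is ambient.
\end{theorem}

\begin{proof}
Here $d=n-1$. It suffices to establish \eqref{reldec}; the last assertion then follows because $d-2c<0$, so that $T$ is empty.

Let $\Lambda=\{(s,x)\in\XX\mid ds(x)=0\}$. It is a vector bundle over $M$, of total dimension $w-1$, and we embed it diagonally in $\Pc$. Its image $D\subset W$ is the cone over the dual variety, of dimension $w-1-\delta$. For general $s\in D$, the fibre $\Pi_s=\operatorname{Sing}X_s$ is a linear space of dimension $\delta$, by biduality. By Ein's results \cite[Section 2]{Ei}, $c$ is an integer and every line $l\subset\Pi_s$ has normal bundle
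\begin{equation}\label{ein}
N_{l/M}\cong\OO(1)^{c-1}\oplus\OO^{\,n-c}.
\end{equation}

\emph{Step 1. A small subvariety that is generically smooth along $\Lambda$.}
Intersecting $\Pi_s$ with a fixed general linear space of codimension $\delta$ gives a morphism $o:D^\circ\to M$ with $o(s)\in\Pi_s$. Here $D^\circ\subset D$ is smooth, open and dense. Let $J\subset M\times M$ be the locally closed scheme of pairs of distinct points that span a line of $M$, with the scheme structure pulled back from the Fano scheme of lines. At a pair spanning a line $l$ as in \eqref{ein}, the first projection $J\to M$ is smooth of relative dimension $h^0(N_{l/M}(-1))+1=c$. Put
\[
\Z^\circ=\{(s,x,y)\in D^\circ\times M\times M\mid (o(s),x)\in J,\ (o(s),y)\in J\}.
\]
A line of $M$ through a singular point of $X_s$ lies in $X_s$. So the support of $\Z^\circ$ lies in $\Pc$.

For a general point $(s,x,x)$ of $\Lambda$ we have $x\neq o(s)$, because $\delta>0$, and these two points span a line of $\Pi_s$. Hence $\Z^\circ$ contains the generic point $\eta$ of $\Lambda$, and it is smooth there of dimension
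\[
w-1-\delta+2c=w+d .
\]
Let $\Z$ be the closure of its component through $\eta$. The first projection of $\Z$ has dimension $w-1-\delta+c=w+d-c$. So $\Z$ is a $c$-small relative correspondence.

\emph{Step 2. A parity invariant.}
Choose local coordinates $t_1,\dots,t_n$ on $M$ and a trivialization of $E$. Near $\eta$, the functions $u_\nu=t_\nu(y)-t_\nu(x)$ define $\Delta_\XX$ in $\XX\times M$. So the equation of $\Pc$ is $\sigma=\sum u_\nu g_\nu$, where $g_\nu$ restricts to $\partial s/\partial t_\nu$ on $\Delta_\XX$. As $W$ generates $1$-jets, the $u_\nu$ and $g_\nu$ form a regular system of parameters of $\XX\times M$ at $\eta$. Thus the tangent cone $C$ of $\Pc$ at $\eta$ is the cone over a smooth split quadric $Q$ of dimension $2n-2$ over $\C(\eta)$.

Specialize to the normal cone of $\Lambda$ in $\Pc$ \cite[Section 5.2]{Fu}, restrict to the generic fibre, and remove the vertex. This gives a homomorphism
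\[
\CH_{w+d}(\Pc)\to\CH_n(C\setminus0)=\CH_{n-1}(Q)/h\cdot\CH_n(Q),
\]
where $h$ is the hyperplane class of $Q$. The group $\CH_n(Q)$ is generated by $h^{n-2}$, which has degree $2$. So the degree induces a homomorphism
\[
\mu:\CH_{w+d}(\Pc)\to\ZZ/2 ,
\]
which sends a subvariety to its multiplicity at $\eta$ modulo $2$.

\emph{Step 3. Conclusion.}
We have $\mu(\Z)=\mu(\Delta_\XX)=1$. By the moving lemma, an integral class $\gamma$ of codimension $d>0$ on $M\times M$ has a representative whose support does not contain the diagonal. Then $\gamma_\XX$ has a representative whose support misses $\eta$, so $\mu(\gamma_\XX)=0$. Write $\Z=a\Delta_\XX+\gamma_\XX$ integrally, by Lemma~\ref{generators}. Applying $\mu$ shows that $a$ is odd. In particular $a\ne0$, and \eqref{reldec} follows.
\end{proof}

Chow groups of split quadrics also enter Fedorov's study of these varieties \cite{Fe}.

We now use the Cayley trick in the following form \cite[Section 3]{Ji}. Let $\rho:\wh M=\PP(E^*)\to M$ be the projection. A section $s\in B$ with zero locus $X$ defines a smooth divisor $\hat\imath:\wh X\hookrightarrow\wh M$, which contains $\rho^{-1}X$. Let $\Phi\in\Corr_{r-1}(X,\wh X)$ be pull-back to $\rho^{-1}X$ followed by push-forward to $\wh X$. Then $\tr\Phi\circ\Phi=\pm\Delta_X$, and
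\begin{equation}\label{cayley}
h(\wh X)\cong h(X)(r-1)\oplus\bigoplus_{j=0}^{r-2}h(M)(j).
\end{equation}
The first summand is embedded by $\Phi$, and the others are restricted from $\wh M$. The map $\Phi_*$ identifies the variable homology of $X$ with that of $\wh X$.

\begin{corollary}
Suppose that $\phi$ is an embedding, that $d$ is even, and that the variable homology is zero. Then $\Delta_{X_s}$ is ambient for every $s\in B$. Hence $h(X_s)$ is a direct summand of $h(M)$. Moreover, $i_*$ is injective and $i^*$ is surjective on all Chow groups and on all Abel--Jacobi kernels.
\end{corollary}

\begin{proof}
If $\wh M\subset\PP(W^*)$ is linear, then $X=X_s$ is a hyperplane in $M=\PP^n$ and the claim is clear. Assume that it is not. The hyperplane section $\wh X$ has even dimension $d+2r-2$ and no variable homology. If the dual variety of $\wh M$ were a hypersurface, a Lefschetz pencil would have a vanishing cycle. This would be a variable class of self-intersection $\pm2$, which is impossible.

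So Theorem~\ref{defective} gives $\Delta_{\wh X}=\hat\imath^*\circ\hat\gamma\circ\hat\imath_*$. Since $\hat\imath_*\circ\Phi=\rho^*\circ i_*$, we get
\[
\pm\Delta_X=\tr\Phi\circ\Phi=i^*\circ(\rho_*\circ\hat\gamma\circ\rho^*)\circ i_* .\qedhere
\]
\end{proof}

\section{Variants with group actions}\label{sec:groups}

Let a finite group $G$ act on $M$ and on the ample bundle $E$, and let $W\subset H^0(M,E)^G$ generate $E$. In place of birationality, we now assume that \emph{the general fibre of $\phi$ over its image is a single $G$-orbit}. For $E=\bigoplus L_j$ and $W=\bigoplus W_j$, this holds if the general fibre of $M\to\prod\PP(W_j^*)$ over its image is a single orbit.

Let $e\in\QQ[G]$ be the central idempotent attached to an irreducible rational representation of $G$. It acts on the Chow groups of $M$ and of every $X_s$. Rational representations are self-dual, so $\tr e=e$ as a correspondence.

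\begin{theorem}\label{groups}
Suppose that, for very general $s$, the space $eV=eH_d^{\rm var}(X_s)$ is non-zero and satisfies one of the conditions {\rm(a)--(c)} of Proposition~\ref{criteria} in place of $V$.
\begin{enumerate}
\item For every $s\in W$ and $k<c$, the map $i_*:eA_k(X_s)\to eA_k(M)$ is an isomorphism.
\item For every $s\in B$ we have $e=i^*\circ\gamma'\circ i_*+\alpha\circ\beta$ in $A_d(X_s\times X_s)$, where $\alpha\circ\beta$ factors with shift $c$ through some $T$. So $(X_s,e)$ is a direct summand of $(M,e)\oplus h(T)(c)$.
\item Theorem~\ref{main}(3) holds for the $e$-parts of the groups concerned.
\end{enumerate}
\end{theorem}

\begin{proof}
Outside the graphs of the elements of $G$, the fibre square of $\phi$ has dimension at most $n+r-2$. So the estimate in Lemma~\ref{generators} holds over the pairs $(x,y)$ with $y\notin Gx$. The part of $\Pc$ over the pairs $(x,gx)$ is the graph of $g$ on $\XX$, which acts on $A_k(X_s)$ as $g_*$. Hence every relative correspondence has the form $u+\theta_\XX$, with $u\in\QQ[G]$ and $\theta\in\Corr_r(M,M)$.

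The spaces $eV$ form a polarized subvariation of Hodge structure of $V$ over $B$. So Proposition~\ref{criteria} and Lemma~\ref{spread} hold, with the same proofs, for the traces defined by $eV$. We obtain a $c$-small relative correspondence $\Z=u+\theta_\XX$ such that $u$ has non-zero trace on some $(eV)^{p,q}$. In particular $eu\ne0$. The algebra $e\QQ[G]$ is simple, so
\[
e=\sum_\nu a_\nu ub_\nu\qquad\text{with }a_\nu,b_\nu\in e\QQ[G].
\]
Put $\gamma=-\sum a_\nu\circ\theta\circ b_\nu$, so that $e\circ\gamma=\gamma\circ e=\gamma$. By Lemma~\ref{action}, $u=-s^!\theta_*i_*$ on $A_k(X_s)$ for $k<c$. The maps $s^!$ and $i_*$ are $G$-equivariant. Therefore
\[
ez=s^!\gamma_*i_*z\qquad\text{for all }s\in W,\ z\in A_k(X_s),\ k<c .
\]
This is the analogue of \eqref{left}. Steps 2--4 of the proof of Theorem~\ref{main} now apply, with $e$ in place of the diagonals of $X_s$ and $M$.
\end{proof}

In \cite[Theorem 6.5]{LNP} one assumes $B(M)$, finite-dimensionality of $(M,e)$, and linear independence of the elements of $G$ as endomorphisms of $V$. The last condition says that every irreducible representation occurs in $V$. Theorem~\ref{groups} only needs the chosen one to occur. For $d=2$ and $c=1$, the Lefschetz theorem on $(1,1)$-classes reduces its hypothesis to $eV\ne0$ and $eV^{2,0}=0$.

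\section{Examples}

\subsection{Singular schemes in projective space}\label{sec:proj}
Let $2\le d_1\le\dots\le d_r$ with $r<n$, and leave aside the elementary case of a single quadric. Smooth complete intersections of these degrees in $\PP^n$ have non-zero variable homology. Its Hodge coniveau is at least $c$ when
\[
n\ge d_1+\dots+d_r+(c-1)d_r ,
\]
and in that range one conjectures that $A_k=\QQ$ for $k<c$ \cite{Pa}. The geometric methods of \cite{ELV,HI} apply to singular schemes too, but in a smaller range. For $c=1$, a decomposition of the diagonal for singular hypersurfaces is given in \cite{BEL}. By our results, the singular case needs no separate argument.

\begin{corollary}
Assume the above inequality. Suppose that $A_k=\QQ$ for $k<c$ on the very general complete intersection of degrees $d_1,\dots,d_r$ in $\PP^n$. Then the same holds on every closed subscheme of $\PP^n$ defined by $r$ equations of these degrees. The generalized Hodge conjecture for all smooth projective varieties implies this conclusion.
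\end{corollary}

\begin{proof}
The first assertion is the implication (iii)$\Rightarrow$(ii) of Theorem~\ref{converse}. The generalized Hodge conjecture gives $V\subset N^cH_d(X)$, and it implies the Lefschetz standard conjecture. So Proposition~\ref{criteria}(c) and Theorem~\ref{main} give the second assertion.
\end{proof}

\subsection{The ranges are sharp}\label{sec:sharp}
Let $N$ be smooth projective of dimension $c+1+m$, and let $A$ be a sufficiently ample line bundle on $N$. Take $M=N\times\PP^c$ and $E=A\boxtimes\OO(1)$, so that $d=2c+m$. A general member $X$ is the divisor $\wh S$ attached by the Cayley trick to a complete intersection $S\subset N$ of $c+1$ members of $|A|$. The correspondence $\Phi\circ\tr\Phi$ factors with shift $c$ through $S$, and it acts as $\pm1$ on $V\ne0$. So $(\mathrm T_c)$ holds.

\begin{itemize}
\item Let $m=2$ and $N=\PP^{c+3}$. Then $p_g(S)>0$, so $A_0^{\rm AJ}(S)\ne0$ by Mumford's theorem. By \eqref{cayley}, the group $A_c^{\rm AJ}(X)=A^{c+2}_{\rm AJ}(X)$ is non-zero, whereas the cycle class maps of $M$ are injective. So $i_*$ is not injective on $A_c(X)$, and $i^*$ is not onto $A^{c+2}_{\rm AJ}(X)$.
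\item Let $m=0$. Then $V$ is spanned by classes of cycles of codimension $c$. So $i^*$ is not onto $A^c(X)$.
\item Let $N$ be an abelian variety. Intersection with $N\times\{\mathrm{pt}\}$ maps $A_c(M)$ onto $A_0(N)$. It maps $i_*A_c(X)$ to classes supported on one divisor of $N$. Since $p_g(N)>0$, the group $A_0(N)$ is not supported on a divisor \cite{BS}. So $i_*$ is not onto $A_c(M)$.
\end{itemize}

\end{document}
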